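\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\usepackage{amssymb}

\begin{document}

\title[The endomorphism problem in rank two]
{Equations in two unknowns and the endomorphism problem for free algebras of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.} Let $A_2$ be the free associative algebra of rank two over a computable algebraically closed field $K$ of characteristic zero. Starting from the commutator estimate behind Gong and Yu's description of test elements, we prove: 1) It is decidable whether an endomorphism of $A_2$ takes one given element, or tuple, to another; 2) The same is true for injective endomorphisms. Both results rest on a computable bound for the degree of the smallest noncommuting solution of $p(f,g)=q$. The first also holds for $K[x,y]$, and the test elements of both algebras can be recognized.

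\section{\large Introduction and main results}

All fields in this paper have characteristic zero, and all homomorphisms are unital and $K$-linear. We write $A_r=K\langle x_1,\dots,x_r\rangle$ and $A_2=K\langle x,y\rangle$. A field is \emph{computable} if it is countable and its operations can be carried out by algorithms. The field of algebraic numbers is an example.

The \emph{endomorphism problem} for a group or an algebra asks for an algorithm which, given $p$ and $q$, decides whether some endomorphism takes $p$ to $q$. Requiring the endomorphism to be injective or bijective gives the \emph{monomorphism problem} and the \emph{automorphism problem}. For $A_2$, the endomorphism problem asks whether the equation $p(f,g)=q$ in the unknowns $f,g$ has a solution.

For free groups, the endomorphism problem was solved by Wicks \cite{Wk} when $p$ is the commutator of two generators, by Schupp \cite{Sc} in rank two, and by Makanin \cite{Mk} in general. The monomorphism problem was solved by Ciobanu and Ould Houcine \cite{CO}. For rings the general results are negative. Roman'kov \cite{R} showed that the endomorphism problem is undecidable for free rings with enough generators. Systems of equations are undecidable over polynomial algebras by Denef \cite{De}, and over free associative algebras by Kharlampovich and Myasnikov \cite{KM}. Equations in one unknown have been studied by Sela \cite{Se}.

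In rank two, the automorphism problem was solved for polynomial algebras by Wightwick \cite{Wt} and by Makar-Limanov, Shpilrain and Yu \cite{MSY}, and for $A_2$ by Drensky and Yu \cite{DY1}. As far as we know, the other two problems have remained open for $A_2$.

\medskip

\noindent {\bf Problem 1.} Is the endomorphism problem decidable for $A_2$?

\medskip

\noindent {\bf Problem 2.} Is the monomorphism problem decidable for $A_2$?

\medskip

Our starting point is an idea of Gong and Yu \cite{GY}. From the degree estimate of Makar-Limanov and Yu \cite{MLY} they deduced that $\deg p(f,g)\ge\deg[f,g]$ whenever $f,g$ do not commute and $p$ is not a polynomial in a single coordinate. Thus the value of $p$ controls the commutator of the unknowns. They applied this to the iterates of an endomorphism fixing $p$. We apply it to an arbitrary solution of $p(f,g)=q$.

A bound on $[f,g]$ is not yet a bound on $f$ and $g$, for three reasons. First, there may be heavy cancellation in $fg-gf$. Drensky and Yu \cite{DY2} found examples of this and asked whether a linear lower bound for $\deg[f,g]$ survives. Second, we may add to $g$ anything that commutes with $f$, as in $[x^2,y+Q(x)]=[x^2,y]$. Third, automorphisms of $A_2$ change the commutator only by a scalar. We deal with all three and answer both problems affirmatively, also for systems and for targets of any rank.

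\begin{theorem}\label{endo}
Let $K$ be computable and algebraically closed. There is an algorithm which, given finitely many $p_i\in A_2$ and $q_i\in A_r$, decides whether some homomorphism $A_2\to A_r$ takes each $p_i$ to $q_i$. The same holds for homomorphisms $K[x,y]\to K[t_1,\dots,t_r]$.
\end{theorem}

The polynomial half of Theorem \ref{endo} is needed for the associative half. It is assembled from known tools, chiefly an effective form of Siegel's theorem over function fields; compare Mason \cite{Ms} and Tan \cite{T}.

\begin{theorem}\label{mono}
Let $K$ be a computable field over which the solvability of finite systems of polynomial equations is decidable. There is an algorithm which, given finitely many $p_i\in A_2$ and $q_i\in A_r$, decides whether some injective homomorphism $A_2\to A_r$ takes each $p_i$ to $q_i$.
\end{theorem}

Theorem \ref{mono} applies to computable algebraically closed fields and to the field of real algebraic numbers. Its case $p=[x,y]$ recognizes commutators in $A_r$, in analogy with Wicks' theorem.

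Recall that $p$ is a \emph{test element} if only automorphisms fix it. The characterization of test elements in \cite{GY} now becomes effective.

\begin{theorem}\label{test}
Let $K$ be computable and algebraically closed. It is decidable whether a given element of $A_2$, or of $K[x,y]$, is a test element.
\end{theorem}

The associative results depend on two degree bounds, valid over every field of characteristic zero. The degree of a tuple is the largest degree of its entries.

\begin{theorem}\label{bound}
There is a computable function $B$, independent of $K$ and $r$, with the following property. Let $p$ and $q$ be tuples in $A_2$ and $A_r$ of degree at most $D$. If the system $p(f,g)=q$ has a solution with $fg\ne gf$, then it has such a solution of degree at most $B(D)$.
\end{theorem}

\begin{theorem}\label{orbit}
There is a computable function $B'$, independent of $K$, with the following property. If two tuples in $A_2$ of degree at most $D$ are related by an automorphism, then they are related by an automorphism of degree at most $B'(D)$.
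\end{theorem}

Theorem \ref{orbit} is a uniform version of the result of \cite{DY1}. We need uniformity because infinite families of tuples must be treated at once. The proof passes to the commutative case and uses peak reduction as in \cite{MSY, Wt}.

Theorem \ref{bound} also needs a lower bound for commutators of the kind asked for in \cite{DY2}. We know of no published one, so we prove it in full as Lemma \ref{comm}. The formal eigenfunctions used there come from the classical theory of commuting differential and difference operators. They play the role that Bergman's lemmas on Malcev--Neumann series play in \cite{MLY, LY}.

\section{\large Proofs}

We write $f^+$ for the highest homogeneous component of $f$. For a pair $\phi=(f,g)$ we put $p\circ\phi=p(f,g)$, and we compose pairs in the same way. We begin with two quoted lemmas. The three parts of the first are from Bergman \cite{B}, Cohn \cite{C} and Vol\v{c}i\v{c} \cite[Theorem A]{V}. A nonconstant $f\in A_r$ is called \emph{noncomposite} if its centralizer is $K[f]$.

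\begin{lemma}\label{known}
{\rm (a)} The centralizer of a nonconstant element of $A_r$ is $K[h]$ for some $h$, and $h$ is noncomposite.

{\rm (b)} Two noncommuting elements of $A_r$ freely generate a free algebra.

{\rm (c)} If $K$ is algebraically closed and $f$ is noncomposite, then $f-\kappa$ is irreducible for all but finitely many $\kappa\in K$.
\end{lemma}

A noncommuting pair $(f,g)$ is \emph{reduced} if $f^+$ and $g^+$ do not commute, or if neither of $\deg f$, $\deg g$ divides the other. The next lemma is \cite[Theorem 1.1]{MLY}.

\begin{lemma}\label{MLY}
Let $(f,g)$ be reduced, with degrees $m$ and $n$. Let $w(p)$ be the weighted degree of $p\in A_2-\{0\}$ when $x,y$ have weights $m,n$. Then
$$\deg p(f,g)\ge\frac{\deg[f,g]}{m+n}\,w(p).$$
\end{lemma}

If $f^+,g^+$ commute and $\deg g=j\deg f$, then $g^+=\kappa(f^+)^j$ with $\kappa\in K$, by Lemma \ref{known}(a). Replacing $g$ by $g-\kappa f^j$ lowers its degree and preserves $[f,g]$. So a noncommuting pair $(f,g)$ of degree at most $D$ becomes reduced after at most $2D$ such moves. The result is $\beta\circ(f,g)$ for an automorphism $\beta$ of $A_2$ of degree at most $D^{2D}$.

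Part (a) below is the inequality of Gong and Yu \cite[Lemma 2.5]{GY}, in the form we need.

\begin{lemma}\label{basic}
Let $f,g\in A_r$ be noncommuting and $p\in A_2-\{0\}$.

{\rm (a)} If $(f,g)$ is reduced, $\deg f\le\deg g$ and $p\notin K[x]$, then
$$\deg p(f,g)\ge\min\{\deg g,\ \deg[f,g]\}.$$

{\rm (b)} If $\deg f,\deg g\le D$, then $\deg p\le D^{2D+1}\deg p(f,g)$.

{\rm (c)} If $P\in K[x]-K$, then $\deg[P(f),g]=(\deg P-1)\deg f+\deg[f,g]$.
\end{lemma}

\begin{proof}
(a) If $w(p)\ge\deg f+\deg g$, use Lemma \ref{MLY}. Otherwise $p=P(x)+\kappa y$ with $\kappa\ne0$. Since $g^+$ is not proportional to a power of $f^+$, we get $\deg p(f,g)\ge\deg g$.

(b) Write $p=p'\circ\beta$, with $\beta$ as above. A nonzero commutator has degree at least $2$, so Lemma \ref{MLY}, applied to $\beta\circ(f,g)$, gives $\deg p'\le D\deg p(f,g)$.

(c) Put $u=f^+$, $v=[f,g]^+$ and $e=\deg P$. It suffices to check that $\sum_{i+j=e-1}u^ivu^j\ne0$. If $u$ and $v$ commute, the sum is $eu^{e-1}v$. Otherwise Lemma \ref{known}(b) applies.
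\end{proof}

We turn to the lower bound for commutators. Until the end of Lemma \ref{comm}, $f$ is noncomposite of degree $m$, and $g$ does not commute with $f$. Centralizers are defined by linear equations, so we may take $K$ algebraically closed.

Let $\eta$ and $a_{il}$ ($1\le i\le r$, $l\ge0$) be independent indeterminates, and let $L$ be an algebraic closure of $K(\eta,a_{il})$. Put $F=L((s))$, and let $\sigma$ be the automorphism $b(s)\mapsto b(\eta s)$ of $F$. For an integer $e$ put
$$c_i=s^{-e}\sum_{l\ge0}a_{il}s^{ml}.$$

\begin{lemma}\label{generic}
The elements $\sigma^j(c_i)$, where $1\le i\le r$ and $j\in\mathbb Z$, are algebraically independent over $L$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a relation. After a shift it involves only $0\le j<J$. Its coefficients lie in the algebraic closure $L_0$ of $K(\eta,a_{il}:l<l_0)$ for some $l_0$. Coefficient by coefficient in $s$, the relation is a polynomial identity over $L_0$ in the $a_{il}$ with $l\ge l_0$. So it survives when we put $a_{il}=0$ for $l\ge l_0+J$. The $\sigma^j(c_i)$ then become affine functions, over $L_0(s)$, of the remaining $rJ$ indeterminates. For each $i$ the linear part has matrix $(\eta^{j(ml-e)}s^{ml-e})_{j,l}$, which is invertible by Vandermonde's formula. Hence $\Phi=0$.
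\end{proof}

Let $F[S;\sigma]$ be the skew polynomial ring with $Sb=\sigma(b)S$. Define $\rho:A_r\to F[S;\sigma]$ by $\rho(x_i)=c_iS$. By Lemma \ref{generic}, $\rho$ preserves degrees. For $e=0$ the leading coefficient $\varphi$ of $\rho(f)$ is a power series in $s^m$, and changing $e$ multiplies it by a constant times $s^{-me}$. We fix $e$ so that $\varphi$ has order zero in $s$.

Let $S$ act on $F((\tau^{-1}))$ as $\tau\sigma$, where $\sigma$ acts on coefficients. Through $\rho$, this gives an $L((\tau^{-1}))$-linear action of $A_r$. Below, $\deg$ of a series means its degree in $\tau$.

\begin{lemma}\label{eigen}
There are $\psi\in F((\tau^{-1}))$ of degree $0$ and $E,G\in L((\tau^{-1}))$ such that $\deg E=m$,
$$f\psi=E\psi\quad\text{and}\quad\deg(g\psi-G\psi)\le\deg[f,g]-m.$$
\end{lemma}

\begin{proof}
Let $\kappa\ne0$ be the constant term of $\varphi$. Since $\eta^{ml}\ne1$ for $l\ne0$, the equation $\varphi\sigma^m(b_0)=\kappa b_0$ can be solved recursively with $b_0\in1+sL[[s]]$. The operator $\delta(b)=\varphi\sigma^m(b)-\kappa b$ satisfies
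$$\delta(b_0b)=\kappa b_0(\sigma^m(b)-b).$$
Let $F_0$ be $b_0$ times the space of series without constant term. Then $F=Lb_0\oplus F_0$, and $\delta$ is bijective on $F_0$.

Put $\psi=\sum_{l\ge0}b_l\tau^{-l}$ and $E=\sum_{l\ge0}\kappa_l\tau^{m-l}$, with $\kappa_0=\kappa$. For $l\geq1$, the coefficient of $\tau^{m-l}$ in $f\psi=E\psi$ prescribes $\delta(b_l)-\kappa_lb_0$ in terms of earlier data. So the equation can be solved.

Working down from the top coefficient, write $g\psi=G\psi+\chi$ with all coefficients of $\chi$ in $F_0$. Then $(f-E)\chi=(f-E)g\psi=[f,g]\psi$. As $\delta$ is injective on $F_0$, the left side has degree $m+\deg\chi$.
\end{proof}

Put $\Lambda=L((z^{-1}))$ and $\lambda=z^m$, and let $\zeta\in K$ be a primitive $m$-th root of unity. The equation $E(\tau)=\lambda$ has $m$ solutions
$$\tau_\mu=\theta\zeta^\mu z+\text{lower terms}\in\Lambda,\qquad 0\le\mu<m,$$
where $\theta\in L^*$. Substituting $\tau_\mu$ for $\tau$ turns $\psi$ and $G$ into $\psi_\mu\in F((z^{-1}))$ and $G_\mu\in\Lambda$, and turns degrees in $\tau$ into degrees in $z$. Whenever an operator is applied to $\psi_\mu$, we let $S$ act as $\tau_\mu\sigma$. Thus $f\psi_\mu=\lambda\psi_\mu$.

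\begin{lemma}\label{faithful}
For each $\mu$, the elements $v\psi_\mu$, where $v$ runs over the words of length less than $m$, are linearly independent over $\Lambda$.
\end{lemma}

\begin{proof}
Let $J$ be the annihilator of $\psi_\mu$ in $\Lambda\langle x_1,\dots,x_r\rangle$. It is a left ideal containing $f-\lambda$. Comparing coefficients of powers of $z$ shows that the $\sigma^j(c_i)$ remain algebraically independent over $\Lambda$. Let $H$ be the field they generate over $\Lambda$, and let $H_+$ be the subfield generated by those with $j\ge0$.

Extend $\rho$ linearly over $\Lambda$. By division with remainder, the left ideal of $H_+[S;\sigma]$ generated by $\rho(J)$ has a monic generator $U$. Put $I=H[S;\sigma]U$. Since $U$ kills $\psi_\mu$, we have $J=\rho^{-1}(I)$. Left multiplication by $S$ is a semilinear map of the finite-dimensional $H$-space $H[S;\sigma]/I$. Its image contains the class of $1$, because $\rho(f-\lambda)\in I$ has a nonzero constant term. So this map is onto, and hence injective.

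Suppose that $p=\sum x_ip_i\in J$. Then $\rho(p)=S\sum\sigma^{-1}(c_i)\rho(p_i)$, so $\sum\sigma^{-1}(c_i)\rho(p_i)\in I$. Let $U_i\in H_+[S;\sigma]$ be the remainder of $\rho(p_i)$ modulo $U$. Then $\sum\sigma^{-1}(c_i)U_i$ lies in $I$ and has smaller degree than $U$, so it is zero. The $\sigma^{-1}(c_i)$ are linearly independent over $H_+$. Therefore all $U_i$ vanish, and all $p_i$ lie in $J$.

Let $b$ be a nonzero element of $J$ of least degree. By the last paragraph, its constant term is nonzero. From any $p\in J$ we can subtract a scalar multiple of $b$ to get $\sum x_ip_i$, with $p_i\in J$ of smaller degree than $p$. By induction, $b$ generates $J$. Hence $f-\lambda=b'b$, and $b$ is nonconstant.

Suppose that $\deg b<m$. The $K$-algebra generated by $\lambda$ and the coefficients of $b,b'$ is a finitely generated domain, and $\lambda$ is transcendental over $K$. So this algebra has homomorphisms to $K$ on which $\lambda$ takes infinitely many values $\kappa$. Each of them writes $f-\kappa$ as a product of two factors of degree less than $m$, contrary to Lemma \ref{known}(c).
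\end{proof}

Let $p\mapsto p^*$ be the anti-automorphism of $A_r$ that reverses words. Repeat the construction for $f^*,g^*$, with a new variable $s'$ in place of $s$. This gives $\sigma'$, $\psi'_\nu$, $G'_\nu$ and $\tau'_\nu=\theta'\zeta^\nu z+\cdots$ for $0\le\nu<m$. Both constructions take place in $R((z^{-1}))$, where $R$ is the domain $L[[s,s']][1/(ss')]$. Here $\sigma$ fixes $s'$ and $\sigma'$ fixes $s$.

For a family $\xi=(\xi_{\mu\nu})$ in $R((z^{-1}))$, let $Z(\xi)$ be the $m^2\times m^2$ matrix whose entry in row $(\mu,\nu)$ and column $(j,l)$, $0\le j,l<m$, is
$$\tau_\mu^j\,(\tau'_\nu)^l\,\sigma^j(\sigma')^l(\xi_{\mu\nu}).$$

\begin{lemma}\label{det}
If all $\xi_{\mu\nu}$ are nonzero, then $\det Z(\xi)$ is nonzero and has degree $m^2(m-1)+\sum\deg\xi_{\mu\nu}$.
\end{lemma}

\begin{proof}
The displayed entry has degree $j+l+\deg\xi_{\mu\nu}$, and $\sum(j+l)=m^2(m-1)$. So we must show that the matrix of leading coefficients is nonsingular. Let $s^a(s')^b$ be the lexicographically least monomial in the leading coefficient of $\xi_{\mu\nu}$, where $a,b$ depend on $(\mu,\nu)$. In the determinant of leading coefficients, the product of these monomials has coefficient a nonzero constant times
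$$\det\big((\zeta^\mu\eta^{a})^j(\zeta^\nu\eta^{b})^l\big).$$
This is a Laurent polynomial in $\eta$ over $K$. At $\eta=1$ it is the determinant of a Kronecker product of two invertible Vandermonde matrices, so it is not zero.
\end{proof}

\begin{lemma}\label{comm}
Let $f\in A_r$ be noncomposite of degree $m$, and let $g\in A_r$ have degree $n$ not divisible by $m$. Put $d=\gcd(m,n)$. Then
$$\deg[f,g]\ge n-2d+2.$$
\end{lemma}

\begin{proof}
As $g\notin K[f]$, the commutator is nonzero. Put $N=\deg[f,g]$; we may assume that $N<m+n$. Fix a letter $x_i$ occurring in $f$. For a word $w$ put
$$\Theta_{\mu\nu}(w)=\sum_{w=ux_iv}(u^*\psi'_\nu)(v\psi_\mu),$$
and extend linearly to $A_r$. Clearly $\deg\Theta_{\mu\nu}(p)\le\deg p-1$. Put $\xi_{\mu\nu}=\Theta_{\mu\nu}(f)$.

1) \emph{Each $\xi_{\mu\nu}$ is nonzero.} Apply Lemma \ref{faithful} to $f$ and to $f^*$, and compare coefficients of powers of $s'$. This shows that the products $(u^*\psi'_\nu)(v\psi_\mu)$, with $u,v$ words of length less than $m$, are linearly independent over $\Lambda$. And $\xi_{\mu\nu}$ is a nontrivial combination of them.

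2) \emph{We have $\sum\deg\xi_{\mu\nu}\ge0$.} Every element of $F[S;\sigma]$ is a left $F$-linear combination of the $S^j\rho(f)^k$ with $j<m$. So it acts on $\psi_\mu$ as a combination of $1,S,\dots,S^{m-1}$ with coefficients in $F[\lambda]$ that do not depend on $\mu$. The same holds for $\psi'_\nu$. The entries of $Z(\xi)$ are $K$-linear combinations of products $(S^lu^*\psi'_\nu)(S^jv\psi_\mu)$. Therefore
$$Z(\xi)=Z\big((\psi_\mu\psi'_\nu)\big)\,M$$
for a matrix $M$ over $R[\lambda]$. By Lemma \ref{det}, $\det M$ is nonzero and has degree $\sum\deg\xi_{\mu\nu}$. Being a polynomial in $z$, it has nonnegative degree.

3) \emph{At least $m(m-d)$ of the $\xi_{\mu\nu}$ have degree at most $N-1-n$.} In $\Theta_{\mu\nu}(fg-gf)$, the occurrences of $x_i$ inside $g$ contribute $\lambda\Theta_{\mu\nu}(g)-\lambda\Theta_{\mu\nu}(g)=0$. Each occurrence $ux_iv$ inside $f$ contributes its coefficient times
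$$(u^*\psi'_\nu)(vg\psi_\mu)-(u^*g^*\psi'_\nu)(v\psi_\mu).$$
By Lemma \ref{eigen}, replacing $g\psi_\mu$ by $G_\mu\psi_\mu$ and $g^*\psi'_\nu$ by $G'_\nu\psi'_\nu$ causes an error of degree at most $(m-1)+(N-m)$. Hence
$$\deg\big((G_\mu-G'_\nu)\xi_{\mu\nu}\big)\le N-1.$$
Since $g\psi$ has degree $n>N-m$, the series $G$ has degree $n$. So $G_\mu$ and $G'_\nu$ have leading terms $\kappa\zeta^{\mu n}z^n$ and $\kappa'\zeta^{\nu n}z^n$, for fixed $\kappa,\kappa'\in L^*$. For each $\mu$ these agree for at most $d$ values of $\nu$, which proves the claim.

All the $\xi_{\mu\nu}$ have degree at most $m-1$. So 2) and 3) give
$$0\le m(m-d)(N-1-n)+md(m-1).$$
As $m\ge2d$, we have $d(m-1)/(m-d)\le2d-1$, and the lemma follows.
\end{proof}

The next lemma controls the substitutions $y\mapsto y+Q(x)$. Let $\mathcal C$ be the subalgebra of $A_2$ generated by $x$ and $c=[x,y]$. For $p\in\mathcal C$ and $P,Q\in K[x]$ we have $p(P,y+Q)=p(P,y)$.

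\begin{lemma}\label{shear}
Let $p\in A_2-\mathcal C$ and $P,Q\in K[x]-K$. Suppose that either {\rm (a)} $P=x$ and $\deg Q>\deg p$, or {\rm (b)} $\deg P\nmid\deg Q$. Then
$$\deg p(P,y+Q)\ge\deg Q.$$
\end{lemma}

\begin{proof}
Identify the word $x^{i_0}yx^{i_1}\cdots yx^{i_k}$ with the commutative monomial $t_0^{i_0}\cdots t_k^{i_k}$. The component of $p$ of degree $k$ in $y$ becomes a polynomial $\Phi_k(t_0,\dots,t_k)$. It lies in $\mathcal C$ exactly when it is divisible by all the $t_i-t_{i+1}$. Take the largest $k$ for which it does not; then $k\ge1$. For $0\le i<k$ put
$$\Psi_i(t_0,\dots,t_{k-1})=\Phi_k(t_0,\dots,t_i,t_i,\dots,t_{k-1}).$$
Some $\Psi_i$ is nonzero; fix such an $i$. The components above $k$ are not affected by $Q$. So the component of $p(P,y+Q)$ of degree $k-1$ in $y$ is
$$\Phi_{k-1}(P(t_0),\dots,P(t_{k-1}))+\sum_{j=0}^{k-1}Q(t_j)\Psi_j(P(t_0),\dots,P(t_{k-1})).$$
Consider degrees in $t_i$. The summand with $j=i$ has degree at least $\deg Q$, and this degree is congruent to $\deg Q$ modulo $\deg P$. All other terms have degree at most $\deg p$ in case (a), and degree divisible by $\deg P$ in case (b). In both cases the top term of the summand with $j=i$ survives.
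\end{proof}

A \emph{shear} is an automorphism $(x,y+Q(x))$ with $\deg Q\ge2$. By Czerniakiewicz \cite{Cz} and Makar-Limanov \cite{ML}, every automorphism of $A_2$ is a product of affine automorphisms and shears. In particular, it multiplies $c$ by a nonzero scalar. Automorphisms of $A_2$ also act on $K[x,y]$ by abelianization.

\begin{lemma}\label{peak}
Let $\alpha$ be an automorphism of $A_2$, and let $u\in K[x,y]-K$. If $u$ and $u\circ\alpha$ have degree at most $D$, then $\alpha=\beta_1\circ\gamma\circ\beta_2$, where $\gamma$ is a shear or the identity, and $\beta_1^{\pm1},\beta_2^{\pm1}$ have degree at most $D^{2D}$.
\end{lemma}

\begin{proof}
First consider one shear $\gamma=(x,y+Q)$, with $\deg Q=M$, and a nonconstant $v\in K[x,y]$. Write $v=b(x)\prod(y-y_i)$, with $y_i$ Puiseux series in $x^{-1}$. Then
$$\deg v=\deg b+\sum\max\{1,\deg y_i\},$$
and the same formula with $y_i-Q$ in place of $y_i$ gives $\deg(v\circ\gamma)$. We draw two conclusions.

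(i) If $v\notin K[x]$, then $M\le\max\{\deg v,\deg(v\circ\gamma)\}$. Indeed, one of $y_1$ and $y_1-Q$ has degree at least $M$.

(ii) If $\deg(v\circ\gamma)\le\deg v$, then $x$ divides $v^+$ with multiplicity greater than $\frac12\deg v$. Indeed, let $k$ be the number of roots of degree at most $1$; this is the degree of $v^+$ in $y$. Under $\gamma$ the contribution of each of them grows by $M-1$. Only a root of degree $M$ can have its contribution drop, and by at most $M-1$. So there are at least $k$ roots of degree $M$, and $\deg v\ge3k$.

Now write $\alpha=\alpha_0\circ\gamma_1\circ\alpha_1\circ\cdots\circ\gamma_\ell\circ\alpha_\ell$, with affine $\alpha_i$, shears $\gamma_i$ and $\ell$ minimal. By minimality, the first component of $\alpha_i$ involves $y$ when $0<i<\ell$. Put $u_0=u$, $u_i=u_{i-1}\circ\alpha_{i-1}\circ\gamma_i$ and $d_i=\deg u_i$.

Suppose that $d_{i-1}\le d_i$ and $d_{i+1}\le d_i$. Apply (ii) to $u_i,\gamma_i^{-1}$ and to $u_i\circ\alpha_i,\gamma_{i+1}$. We find that $(u_i\circ\alpha_i)^+$ has two nonproportional linear factors, each of multiplicity greater than $d_i/2$. This is impossible.

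Hence the sequence $d_0,\dots,d_\ell$ strictly decreases, has at most one tie, and then strictly increases. So all $d_i\le D$, and $\ell\le2D$. If $d_{i-1}\ne d_i$, then $u_{i-1}\circ\alpha_{i-1}\notin K[x]$, and $\deg\gamma_i\le D$ by (i). Take for $\gamma$ the shear at the tie, if there is one.
\end{proof}

In the next two proofs, \emph{bounded} means bounded by an explicit function of $D$ alone.

\medskip

\noindent {\bf Proof of Theorem \ref{orbit}.}

Let $p$ and $\tilde p=p\circ\alpha$ be the two tuples, and let $c\circ\alpha=\kappa c$. If all entries of $p$ lie in $K[c]$, replace $\alpha$ by $(\kappa x,y)$. Otherwise fix an entry $p_1\notin K[c]$.

The homogeneous elements
$$x^{i_0}y^{j_0}\,c\,x^{i_1}y^{j_1}\,c\cdots c\,x^{i_k}y^{j_k},\qquad k\ge0,$$
form a basis of $A_2$. Indeed, with $y>x$ their lexicographically leading words run once through all words, as one sees by cutting a word at each occurrence of $yx$. Let $\mathcal I$ be the ideal generated by $c$. The rewriting $yx=xy-c$ never removes a factor $c$, so the basis elements with at least $k$ factors $c$ span $\mathcal I^k$. Thus $\mathcal I^k/\mathcal I^{k+1}\cong K[x,y]^{\otimes(k+1)}$. On this space $\alpha$ acts as $\kappa^k\alpha^{\otimes(k+1)}$.

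Expand $p_1$ in the basis, and take the least $k$ for which its component $\Psi\in K[x,y]^{\otimes(k+1)}$ is nonconstant. The earlier components form a polynomial in $c$. So the $k$-th component of $p_1\circ\alpha$ is $\tilde\Psi=\kappa^k\alpha^{\otimes(k+1)}(\Psi)$. Both $\Psi$ and $\tilde\Psi$ have degree at most $D$. Applying suitable linear functionals to all tensor factors of $\Psi$ but one, we get a nonconstant $u\in K[x,y]$ of degree at most $D$. Then $u\circ\alpha$ is obtained from $\tilde\Psi$ by applying other linear functionals, so it also has degree at most $D$.

Write $\alpha=\beta_1\circ\gamma\circ\beta_2$ as in Lemma \ref{peak}. The tuples $p\circ\beta_1$ and $p\circ\beta_1\circ\gamma=\tilde p\circ\beta_2^{-1}$ have bounded degree. If all entries of $p\circ\beta_1$ lie in $\mathcal C$, we may omit $\gamma$. Otherwise $\deg\gamma$ is bounded, by Lemma \ref{shear}(a). $\Box$

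\medskip

\noindent {\bf Proof of Theorem \ref{bound}.}

Let $p(f,g)=q$ with $fg\ne gf$. Write $(f,g)=\alpha\circ(f_0,g_0)$, where $\alpha$ is an automorphism of $A_2$ and $(f_0,g_0)$ is reduced, with degrees $m\le n$. Put $\tilde p=p\circ\alpha$, so that $\tilde p(f_0,g_0)=q$.

It is enough to find a noncommuting pair $\phi$ of bounded degree with $\tilde p\circ\phi=q$. For then $\deg\tilde p$ is bounded, by Lemma \ref{basic}(b). Theorem \ref{orbit} gives an automorphism $\alpha'$ of bounded degree with $p\circ\alpha'=\tilde p$, and $\alpha'\circ\phi$ is the required solution.

1) Suppose that all entries of $\tilde p$ lie in $K[x]$. If they are constant, take $\phi=(x_1,x_2)$. Otherwise $m\le D$, and we take $\phi=(f_0,x_i)$ for a letter $x_i$ not commuting with $f_0$.

2) Suppose that some entry is not in $K[x]$. If $n\le D$, take $\phi=(f_0,g_0)$. If not, Lemma \ref{basic}(a) gives
$$\deg[f_0,g_0]\le D.$$
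Then $f_0^+$ and $g_0^+$ commute, since otherwise the commutator would have degree $m+n>D$. Hence $m\nmid n$. Write $f_0=P(h)$ with $h$ noncomposite of degree $e$. By Lemma \ref{basic}(c),
$$m-e+\deg[h,g_0]\le D.$$
If $\deg P\ge2$, this gives $m<2D$. If $\deg P=1$, put $d=\gcd(m,n)$. Then $n\ge m+d$, and Lemma \ref{comm} gives $D>m-d\ge m/2$. So $e\le m<2D$ in both cases.

Subtract scalar multiples of powers of $h$ from $g_0$ as long as this lowers the degree. We get $g_0=g_1+Q(h)$, where either $h^+$ and $g_1^+$ do not commute, or $e\nmid\deg g_1$. Moreover $\deg[h,g_1]=\deg[h,g_0]\le D$. In the first case $\deg g_1<D$. In the second, Lemma \ref{comm} gives $\deg g_1<D+e$. Thus $\deg g_1<3D$.

If $Q=0$, or if all entries of $\tilde p$ lie in $\mathcal C$, take $\phi=(f_0,g_1)$. Otherwise $n=e\deg Q$ and $m=e\deg P$, so $\deg P\nmid\deg Q$. The tuple $\hat p=\tilde p(P,y+Q)$ satisfies $\hat p(h,g_1)=q$. Its degree is therefore bounded, by Lemma \ref{basic}(b). Lemma \ref{shear}(b) gives $\deg Q\le\deg\hat p$. Hence $n$ is bounded, and we take $\phi=(f_0,g_0)$. $\Box$

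\medskip

\noindent {\bf Proof of Theorem \ref{mono}.}

By Lemma \ref{known}(b), the homomorphism given by $(f,g)$ is injective exactly when $[f,g]\ne0$. By Theorem \ref{bound}, we may take $f,g$ of degree at most $B(D)$, with unknown coefficients. The condition $p(f,g)=q$ is a finite polynomial system over $K$. The condition $[f,g]\ne0$ says that $\sum z_jb_j=1$ is solvable in new unknowns $z_j$, where the $b_j$ are the coefficients of $[f,g]$. $\Box$

\medskip

Commuting solutions remain, and for them we quote two more lemmas. Call $p\in K[x,y]-K$ \emph{noncomposite} if it is not of the form $P(p_0)$ with $\deg P\ge2$. The first lemma combines Bertini's theorem, the theorem of Abhyankar, Moh and Suzuki \cite{AM, Su}, and Saito's classification \cite{Sa}; see also \cite{MS}.

\begin{lemma}\label{fibre}
Let $K$ be algebraically closed and let $p\in K[x,y]$ be noncomposite. The general fibre of $p$ is a smooth irreducible curve. If it is $\mathbb A^1$, some automorphism takes $p$ to $x$. If it is $\mathbb A^1-\{0\}$, some automorphism takes $p$ to
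$$\kappa x^a(x^ly+P(x))^b+\kappa',$$
where $\kappa\in K^*$, $\kappa'\in K$, $a,b\ge1$, $l\ge0$ and $P\in K[x]$. In all other cases the general fibre has negative Euler characteristic.
\end{lemma}

The second is the logarithmic Bogomolov--Miyaoka--Yau inequality \cite{Mi, La}. That inequality requires nonnegative logarithmic Kodaira dimension, which holds here by Kawamata's addition theorem \cite{Ka}. We write $\chi$ for the topological Euler characteristic.

\begin{lemma}\label{BMY}
Let $X$ be a smooth complex projective surface and $\Delta$ a reduced simple normal crossing divisor. Suppose that $X-\Delta$ has a dominant morphism to the complement of at least three points in $\mathbb P^1$, whose general fibre is irreducible with $\chi<0$. Then $(K_X+\Delta)^2\le3\chi(X-\Delta)$.
\end{lemma}

Deriving height bounds from such inequalities is a known method; see \cite{T}. We give the argument in the generality we need.

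\begin{lemma}\label{Siegel}
Let $K$ be computable and algebraically closed. Let $p\in K[x,y]$ be noncomposite, with general fibre of negative Euler characteristic, and let $q\in K[t_1,\dots,t_r]-K$. One can compute a bound for the degrees of all polynomial solutions of $p(f,g)=q$.
\end{lemma}

\begin{proof}
The substitution $t_i=v_it$, with new indeterminates $v_i$, preserves degrees. Replacing $K$ by an algebraic closure of $K(v_1,\dots,v_r)$, we may assume that $r=1$. This field is countable, so it embeds in $\mathbb C$.

Remove finitely many fibres of $t$ from the surface $p(x,y)=q(t)$, then compactify and resolve. We obtain a smooth projective surface $X$, a morphism $t:X\to\mathbb P^1$, and a set $T\ni\infty$ of $k\ge3$ points. We also obtain a simple normal crossing divisor $\Delta\supset t^{-1}(T)$ such that $X-\Delta$ is the part of the original surface over $\mathbb P^1-T$. Put $W=K_X+\Delta$.

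A solution defines a section $\Gamma\cong\mathbb P^1$, which meets $\Delta$ only over $T$. At each of these $k$ points, $\Gamma$ meets exactly one vertical component, and does so transversally. It meets at most one other branch of $\Delta$, say with multiplicity $j\ge0$. So $\Delta\cdot\Gamma=k+\sum j$, and adjunction gives
$$(W+\Gamma)^2=W^2+W\cdot\Gamma-2+k+\sum j.$$
At such a point, $j$ blow-ups give $\Delta+\Gamma$ normal crossings. Each is centred at a point on three smooth branches, so it lowers the square of the log canonical divisor by $1$. The complement of $\Delta\cup\Gamma$ has Euler characteristic $\chi(X-\Delta)+k-2$. Lemma \ref{BMY} therefore gives
$$W\cdot\Gamma\le3\chi(X-\Delta)-W^2+2(k-2).$$

Let $Y$ be the sum of the polar divisors of $x$ and $y$ on $X$. It is supported on $\Delta$, and $\deg f,\deg g\le Y\cdot\Gamma$. On the generic fibre $W$ has positive degree, so $aW-Y$ is base point free there for some $a>0$. Hence, for a fibre $X_0$ and some $b$, the class $aW-Y+bX_0$ contains two effective divisors with no common horizontal component. One of them does not contain $\Gamma$, so $Y\cdot\Gamma\le aW\cdot\Gamma+b$.

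The data $X,\Delta,Y,a,b$ do not depend on the solution. They can be computed by the standard algorithms for resolution of surfaces and for linear systems, with $a$ and $b$ found by search. So can $W^2$ and $\chi(X-\Delta)$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{endo}.}

Once the degrees are bounded, solvability is a finite polynomial system over $K$, and so is decidable. If all $q_i$ are constant, setting the variables to zero shows that we need only look for $f,g\in K$. So assume that some $q_i$ is nonconstant.

\medskip

\noindent {\bf 1. Polynomial algebras.}

Suppose that two of the $p_i$ are algebraically independent. Work over an algebraic closure of $K(t_1,\dots,t_r)$. An irreducible curve on which all $p_i$ are constant is a component of the zero set of the Jacobian of these two. It is therefore defined over $K$, and the $p_i$ take values in $K$ on it. So the system $p_i=q_i$ has finitely many solutions. Elimination gives nonzero polynomials over $K[t_1,\dots,t_r]$ that vanish at $f$ and at $g$. The degrees of their coefficients bound $\deg f$ and $\deg g$.

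Otherwise $p_i=P_i(p)$ for a single noncomposite $p$, by \cite{Z}, and such a $p$ can be found by search. The equations $P_i(q)=q_i$ have finitely many common polynomial solutions $q$. These are nonconstant and can be listed. So we are left with one equation $p(f,g)=q$.

Compute the genus and the number of places at infinity of the general fibre of $p$. If its Euler characteristic is negative, apply Lemma \ref{Siegel}. Otherwise find, by search, an automorphism that puts $p$ in one of the forms of Lemma \ref{fibre}. This does not affect solvability. For $p=x$ a solution always exists. For the second form, both $f$ and $f^lg+P(f)$ divide $q-\kappa'\ne0$, which bounds $\deg f$ and $\deg g$.

\medskip

\noindent {\bf 2. Free associative algebras.}

Theorem \ref{mono} decides whether there is a noncommuting solution. Let $K[h]$ be the centralizer of a nonconstant $q_i$. Linear algebra finds $h$, as a nonconstant element of least degree commuting with $q_i$. If $(f,g)$ is a commuting solution, then $f$ and $g$ commute with $q_i$, so they lie in $K[h]$. Thus a commuting solution exists exactly when all the $q_j$ lie in $K[h]$ and the abelianized system is solvable in $K[h]\cong K[t]$. This is decided by part 1. $\Box$

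\medskip

\noindent {\bf Proof of Theorem \ref{test}.}

Constants are not test elements, so let $p$ be nonconstant. By \cite[Theorem 1.1 and Lemma 2.3]{GY}, $p$ fails to be a test element exactly when it lies in a retract of the form $K[h]$. Such a subalgebra is a retract exactly when some homomorphism to $K[t]$ takes $h$ to $t$. In that case $h$ is noncomposite. By \cite{B, Z}, there is only one subalgebra $K[h]$ that contains $p$ and has $h$ noncomposite. Compute this $h$, and use Theorem \ref{endo} to decide whether $h(f,g)=t$ is solvable in $K[t]$. $\Box$

\end{document}
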